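\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}

\title{Infinitely many horizon topologies for (Anti)-de Sitter\\ black holes in (super)gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using the blackfold approach, we perturbatively construct rotating, non-extremal black holes with infinitely many horizon topologies in a fixed spacetime dimension. We show that, in the absence of Lorentz forces, the round odd-spheres of earlier constructions can be replaced by arbitrary Hopf-invariant minimal submanifolds without changing the equilibrium conditions. In Einstein-dilaton gravity with a higher-form gauge field this gives infinitely many topologies, neutral or charged, in every $D\geq7$ and for any cosmological constant. For AdS and flat asymptotics the bound on $D$ is optimal within the approach. In every $D\geq13$, each finite group is the fundamental group of a horizon. We also obtain rotating solutions with $q$-brane charge for all $q$, and infinitely many topologies in each of AdS$_5\times S^5$, AdS$_4\times S^7$ and AdS$_7\times S^4$. Finally, we show that infinite subfamilies are unobstructed to all orders in the derivative expansion of the effective theory.
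\end{abstract}

\section{Introduction}

Which manifolds can be the horizon of a stationary black hole? In higher dimensions the general restrictions are weak. Under the dominant energy condition the horizon must admit a metric of positive scalar curvature, up to borderline cases \cite{GS}, and this allows the product of any closed manifold with a two-sphere. The list of known examples is far shorter. With Anti-de Sitter (AdS) asymptotics the question also concerns the thermal states of the dual field theory.

Most of what is known in $D\geq6$ comes from the blackfold approach \cite{Essentials}, in which a thin black $p$-brane is wrapped on a submanifold of the background. It has produced rings, odd-spheres, their products and helicoidal geometries in flat space \cite{NewHorizons,AB1,AB2}, together with versions in (A)dS \cite{CER,AO} and with charges \cite{CEV,Sugra}. Armas and Nicosia \cite{AN} constructed charged, rotating solutions in (A)dS$_D$ and in AdS$_l\times S^m$. All of their horizons are products of spheres, so there are finitely many topologies in each dimension. Their rotating solutions carry $q$-brane charge with $q=0,1,p$, and they conjectured the equilibrium condition for the other values of $q$. More recent work has added new rings and multi-horizon solutions in five-dimensional supergravity \cite{ABMT}.

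Richer topology is known in special settings. In $D=5$ with vanishing cosmological constant there are black lenses, which are supersymmetric \cite{KL,TN} or supported by Kaluza-Klein matter \cite{KR}. Closest to our work, Armas and Blau \cite{AB1} built static neutral horizons in dS from minimal surfaces in spheres, with the cosmological repulsion balancing the tension. Minimal surfaces in spheres also give spinning Dirac membranes \cite{AHT}, and holomorphic surfaces give supersymmetric giant gravitons \cite{Mikhailov}, which can have non-trivial topology \cite{Abbott}. These last two constructions concern probes at zero temperature, with no horizon. To our knowledge, only finitely many topologies of connected horizons have been found, in any given dimension, for rotating vacuum black holes that are asymptotically flat or globally AdS, or for non-extremal black holes in AdS$_l\times S^m$.

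In this paper we show that the odd-sphere solutions rely on only two properties of the round sphere: it is minimal, and it is invariant under the Hopf rotation. The link of any smooth complex projective variety has both. This leads to the following results.
\begin{enumerate}
\item In (A)dS$_D$ and in flat space there are infinitely many horizon topologies for every $D\geq7$. In AdS and flat space the blackfold equations allow only finitely many for $D\leq6$.
\item For every $D\geq13$, the fundamental group of any smooth projective variety, and so any finite group, is the fundamental group of a horizon.
\item The equilibrium condition conjectured in \cite{AN} is realised by rotating solutions for all $0\leq q\leq p$. For even $q$ with $0<q<p$ it cannot be realised on a round odd-sphere.
\item Each of the three AdS$_l\times S^m$ backgrounds has infinitely many horizon topologies.
\item The solutions built from Fermat hypersurfaces, with $q=0$ or $q=p$, survive covariant corrections to all orders. This holds in (A)dS$_D$ for generic radius, and also in AdS$_5\times S^5$ and AdS$_4\times S^7$.
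\end{enumerate}
As in \cite{AN}, a perturbative black hole means a solution of the ideal order blackfold equations within their regime of validity. The last result is a statement about formal series in the effective theory. We do not prove the existence of exact solutions of the Einstein equations.

Section \ref{sec:ess} recalls the blackfold equations and derives the general construction. Section \ref{sec:ED} applies it in (A)dS$_D$, and section \ref{sec:sugra} in type IIB supergravity and M-theory. Section \ref{sec:higher} treats higher-order corrections, with one computation left to appendix \ref{app:radial}. Section \ref{sec:disc} collects the solutions and discusses their validity.

\paragraph{Notation.} We write $D=n+p+3$ with $n\geq1$. The worldvolume is $\mathbb{R}_t\times\cB_p$, with induced metric $\gamma_{ab}$, covariant derivative $D_a$ and extrinsic curvature $K_{ab}{}^\mu$. The volume of the unit $p$-sphere is $\Omega_{(p)}$. Submanifolds are smooth, connected and embedded, and they are closed and oriented unless stated otherwise. Minimal means that the mean curvature vector vanishes. The standard facts of projective geometry that we use can be found in \cite{GH}.

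\section{Blackfolds on minimal submanifolds}\label{sec:ess}

In this section we recall the effective fluids and their equations, following \cite{CEV,Sugra,AN}. We then solve these equations on a large class of worldvolumes.

\subsection{Effective fluids and blackfold dynamics}

At ideal order, a black $p$-brane with dissolved $q$-brane charges has stress tensor and currents
\begin{equation}\label{stress}
T^{ab}=\cG\Big(n\,u^au^b-\gamma^{ab}-\sum_q\sigma_q\,h_{(q)}^{ab}\Big)\ ,\qquad \mathcal{J}_{q+1}=\mathcal{Q}_q\mathcal{V}_{q+1}\ .
\end{equation}
Here $\cG=\mathcal{T}s/n>0$ and $\sigma_q=\Phi_q\mathcal{Q}_q/\cG\geq0$, where $\mathcal{T}$, $s$, $\Phi_q$ and $\mathcal{Q}_q$ are the local temperature, entropy density, chemical potential and charge density. The $q$-branes foliate the worldvolume by leaves tangent to $u$, with projector $h_{(q)}$ and volume form $\mathcal{V}_{q+1}$. In particular $h_{(0)}^{ab}=-u^au^b$ and $h^{ab}_{(p)}=\gamma^{ab}$. For a single charge we write $\sigma=\sigma_q$, and in terms of the thickness $r_0$ and the charge parameter $\alpha$,
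\begin{equation}\label{eos}
\cG=\frac{\Omega_{(n+1)}r_0^n}{16\pi G}\ ,\quad
\mathcal{T}=\frac{n}{4\pi r_0\cosh^N\alpha}\ ,\quad
\Phi_q=\sqrt N\tanh\alpha\ ,\quad
\sigma=nN\sinh^2\alpha\ .
\end{equation}
The constant $N$ is fixed by the dilaton coupling and equals 1 for D- and M-branes. Neutral branes have $\alpha=0$. For $q=0$ and $q=p$ the fluid is isotropic:
\begin{equation}\label{iso}
T^{ab}=\tau\,(\nu\,u^au^b-\gamma^{ab})\ ,\qquad
(\tau,\nu)=\begin{cases}\big(\cG,\ n+\sigma\big)\ ,&q=0\ ,\\ \big((1+\sigma)\cG,\ n/(1+\sigma)\big)\ ,&q=p\ .\end{cases}
\end{equation}

When no background flux couples to the brane, the blackfold equations are
\begin{equation}\label{bf}
D_aT^{ab}=0\ ,\qquad d\star\mathcal{J}_{q+1}=0\ ,\qquad T^{ab}K_{ab}{}^\mu=0\ .
\end{equation}
A stationary solution has $u=\kk/|\kk|$ with $\kk=\partial_t+\chi$, where $\chi$ is a rotation of the background tangent to $\cB_p$. The temperature $T=|\kk|\mathcal{T}$ and the global potentials must be constant. For $q=0$ the potential is $\Phi_H=|\kk|\Phi_0$. For $q\geq1$ we take the leaves to be tangent to both $\partial_t$ and $\chi$, as in \cite{AN}. Then $\Phi_H$ is the integral of $R_0\Phi_q$ over a spatial leaf, where $R_0=|\partial_t|$.

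The horizon is the unit sphere bundle of the normal bundle of $\cB_p$, with fibre $\Sp^{n+1}$. Since $n\geq1$, it has the same fundamental group as $\cB_p$. It is $\cB_p\times\Sp^{n+1}$ when the normal bundle is trivial.

\subsection{Hopf-invariant minimal submanifolds}\label{sec:hopf}

The Hopf field $\xi=iz$ on the unit sphere $S^{2k+1}\subset\mathbb{C}^{k+1}$ is a Killing field of unit norm. We call $Y\subset S^{2k+1}$ \emph{Hopf-invariant} if $\xi$ is tangent to it. The orbits of $\xi$ are great circles, so the second fundamental form $A$ of such a $Y$ obeys
\begin{equation}\label{Axi}
A(\xi,\xi)=0\ .
\end{equation}

The Clifford torus $T^{k+1}=\{|z_0|=\dots=|z_k|\}$ is Hopf-invariant and minimal. A much larger supply is classical. Let $X\subset\CP^k$ be a smooth projective variety of degree $d$, and let its \emph{link} $Y\subset S^{2k+1}$ be its preimage under the Hopf map. This is a circle bundle over $X$ of dimension $p=2\dim_{\mathbb{C}}X+1$. The cone over $Y$ is a complex submanifold of $\mathbb{C}^{k+1}\setminus\{0\}$, hence minimal, and a cone is minimal exactly when its link is minimal in the sphere. So $Y$ is Hopf-invariant and minimal. By Wirtinger's theorem,
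\begin{equation}\label{wirt}
\mathrm{vol}(Y)=d\,\Omega_{(p)}\ .
\end{equation}
The round odd-spheres are the case $d=1$.

\subsection{Solving the blackfold equations}\label{sec:general}

Suppose that the background, or a totally geodesic submanifold of it, has the metric
\begin{equation}\label{warped}
ds^2=-R_0^2(y)\,dt^2+ds^2_{\mathcal M}(y)+\sum_{i=1}^bR_i^2(y)\,d\Omega_i^2\ ,
\end{equation}
where each $d\Omega_i^2$ is a unit round sphere and $y$ ranges over a base $\mathcal M$. We place the brane at a point of $\mathcal M$ and take $\cB_p=\prod_iY_i$, with $Y_i$ a $p_i$-dimensional submanifold of the $i$-th sphere. All thermodynamic scalars are constant, and
\begin{equation}
u=u_0e_0+\sum_iu_ie_i\ ,\qquad e_0=\frac{\partial_t}{R_0}\ ,\quad e_i=\frac{\xi_i}{R_i}\ ,\quad u_0^2=1+\sum_iu_i^2\ ,
\end{equation}
with constant $u_i$. A factor with $u_i\neq0$ is required to be Hopf-invariant in an odd-sphere. The other factors are unrestricted, and their $e_i$ are omitted. Thus $\kk=\partial_t+\sum_i\Omega_i\xi_i$ with $\Omega_i=R_0u_i/(R_iu_0)$, and $|\kk|=R_0/u_0$ is constant.

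We allow charges with $q=0,1,p$. Strings lie along the unit vector $e$ parallel to $\sum_iu_ie_i$, and in that case we take the $\Omega_i$ commensurate, so that the strings close and all have the same length. Then $T$ and the global potentials are constant. In all cases \eqref{stress} has the form
\begin{equation}\label{Tform}
T^{ab}=-\tau\gamma^{ab}+\sum_{I,J=0}^bc^{IJ}e_I^ae_J^b\ ,\qquad\tau=(1+\sigma_p)\cG>0\ ,
\end{equation}
with constant $c^{IJ}$.

The worldvolume is a metric product, and each $e_I$ is a unit Killing field on its own factor. Hence $D_ae_I^a=0$ and $D_{e_I}e_J=0$ for all $I,J$. This gives $D_aT^{ab}=0$, as well as conservation of the currents $\mathcal{Q}_0u$ and $\mathcal{Q}_1e_0\wedge e$. The top current is conserved because $\mathcal{Q}_p$ is constant.

For the extrinsic equation, the connection of the warped product \eqref{warped} gives
\begin{equation}\label{Kwarp}
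K(e_0,e_0)=\nabla\ln R_0\ ,\qquad K(v,w)=-\gamma(v,w)\nabla\ln R_i+A_i(v,w)\quad\text{for }v,w\in TY_i\ ,
\end{equation}
where $A_i$ is the second fundamental form of $Y_i$ in its sphere. Components that mix different factors vanish. We contract with \eqref{Tform}. By \eqref{Axi} the $c^{IJ}$ terms do not involve the $A_i$, so
\begin{equation}\label{master}
T^{ab}K_{ab}=E\,\nabla\ln R_0-\sum_i\Pi_i\nabla\ln R_i-\tau\sum_i\frac{H_i}{R_i^2}\ .
\end{equation}
Here $E=T(e_0,e_0)$, $\Pi_i$ is the trace of $T$ along $Y_i$, and $H_i$ is the mean curvature vector of $Y_i$ in the unit sphere. The gradients are tangent to $\mathcal M$, while $H_i$ is tangent to the $i$-th sphere, so these contributions must vanish separately.

We conclude that \emph{the blackfold equations hold if and only if every $Y_i$ is minimal and}
\begin{equation}\label{balance}
E\,\nabla\ln R_0=\sum_i\Pi_i\nabla\ln R_i\ .
\end{equation}
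Since $E=c^{00}+\tau$ and $\Pi_i=c^{ii}-p_i\tau$, this algebraic condition depends on $Y_i$ only through its dimension.

\section{Einstein-dilaton gravity with a cosmological constant}\label{sec:ED}

In this section we consider Einstein-dilaton gravity with a $(q+1)$-form gauge field and a cosmological constant, which includes vacuum gravity. The background has no dilaton or gauge field, and its metric is
\begin{equation}\label{ads}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{D-2}^2\ ,\qquad f=1+\kappa r^2\ ,
\end{equation}
with $\kappa=1/L^2$, $0$ and $-1/L^2$ for AdS, flat space and dS respectively.

\subsection{Hopf-invariant solutions}\label{sec:single}

Let $Y\subset S^{2k+1}\subseteq S^{D-2}$ be Hopf-invariant and minimal, of dimension $p$, where $S^{2k+1}$ is a great sphere. We place it at $r=R$ with $u=\cosh\eta\,e_0+\sinh\eta\,e_1$, and define
\begin{equation}
x=\kappa R^2\ ,\qquad n_q=n+\delta_{q,0}\,\sigma\ ,\qquad\Xi=n+p+1+(q+1)\sigma\ .
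\end{equation}
From \eqref{stress},
\begin{equation}\label{EPi}
E=\cG\,(n_q\sinh^2\eta+n+1+\sigma)\ ,\qquad\Pi=\cG\,(n_q\sinh^2\eta-p-q\sigma)\ .
\end{equation}
Condition \eqref{balance} reads $xE=(1+x)\Pi$. With $f=1+x$ and $\tanh\eta=\Omega R/\sqrt f$, its solution is
\begin{equation}\label{omega}
n_q\sinh^2\eta=p+q\sigma+x\,\Xi\ ,\qquad
\Omega^2=\frac{f}{R^2}\,\frac{p+q\sigma+x\,\Xi}{n_q+p+q\sigma+x\,\Xi}\ .
\end{equation}
This is the condition found in \cite{AN} for the round odd-sphere, and it now holds for every $Y$. For $\kappa\geq0$ there is a solution for all $R$, $r_0$ and $\alpha$.

With $V_p=R^p\,\mathrm{vol}(Y)$, the mass, the angular momentum along $\xi$, the entropy and the temperature are
\begin{equation}\label{thermo}
M=V_pf^{3/2}\cG\,\Xi\ ,\quad J=V_pR\,n_q\cG\sinh\eta\cosh\eta\ ,\quad S=V_p\,s\cosh\eta\ ,\quad T=\frac{\sqrt f\,\mathcal{T}}{\cosh\eta}\ .
\end{equation}
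The charge is $Q_0=V_p\mathcal{Q}_0\cosh\eta$, or $Q_q=V_p\mathcal{Q}_q/V_q$ for $q\geq1$, where $V_q$ is the volume of a spatial leaf. In both cases $\Phi_HQ_q=V_p\sqrt f\,\cG\sigma$. Using \eqref{omega} we obtain the Smarr relation
\begin{equation}
(D-3)M-(D-2)(TS+\Omega J)-(D-q-3)\Phi_HQ_q=-V_p\sqrt f\,x\,\cG\,\Xi\ .
\end{equation}
By \eqref{wirt}, a link of degree $d$ has exactly $d$ times the mass, angular momentum and entropy of the odd-sphere with the same $R$, $r_0$ and $\alpha$.

\paragraph{de Sitter space.} For $\kappa<0$, solutions exist when $R^2/L^2\leq(p+q\sigma)/\Xi$. They are static at equality, where an isotropic fluid no longer needs $Y$ to be Hopf-invariant. The neutral static case is of the type considered in \cite{AB1}.

\paragraph{Extremal limit.} Let $\sigma\to\infty$ with $\cG\sigma$ fixed. For $q=0$ we find $\sinh^2\eta\to x$, so in AdS the velocity stays timelike and $\Omega\to1/L$. For $q\geq1$ and $q+(q+1)x>0$ the velocity becomes null, with finite momentum density $n\cG\sinh^2\eta\to\cG\sigma\,(q+(q+1)x)$. Neither limit depends on $Y$.

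\paragraph{Products.} Splitting the Cartesian coordinates of \eqref{ads} into blocks with radii $R_i$ puts it in the form \eqref{warped}, with $R_0^2=1+\kappa\sum_iR_i^2$. For an isotropic fluid, \eqref{balance} becomes $R_0^2(\nu u_i^2-p_i)=\kappa R_i^2(\nu u_0^2+1)$. It is solved by
\begin{equation}\label{product}
\nu u_i^2=p_i+\kappa R_i^2(\nu+p+1)\ .
\end{equation}
So arbitrary products $\prod_iY_i$ are also solutions, with a separate angular velocity for each factor.

\subsection{Horizon topologies}\label{sec:top}

We now choose $Y$ to be a link. The topology of links is well known \cite{Milnor,BG}, and we recall the arguments that we need. If $X=\{P=0\}$ is a smooth hypersurface, the real and imaginary parts of $dP$ trivialise the normal bundle of $Y$ in $S^{2k+1}$. The horizon is then $Y\times\Sp^{n+1}$.

\paragraph{Plane curves, $D\geq7$.} Let $Y_d\subset S^5$ be the link of a smooth plane curve of degree $d$, for example
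\begin{equation}\label{fermat3}
Y_d=\big\{z\in\mathbb{C}^3:\ z_0^d+z_1^d+z_2^d=0\ ,\ |z|=1\big\}\ .
\end{equation}
It is the circle bundle of Euler number $-d$ over a surface of genus $(d-1)(d-2)/2$. The horizon is $Y_d\times\Sp^{D-5}$, and the Gysin sequence gives
\begin{equation}\label{H1}
H_1\big(Y_d\times\Sp^{D-5};\mathbb{Z}\big)=\mathbb{Z}^{(d-1)(d-2)}\oplus\mathbb{Z}_d\ .
\end{equation}
These groups are pairwise distinct. Hence \emph{there are infinitely many horizon topologies in every $D\geq7$}, for any $\kappa$, whether the brane is neutral or carries $q=0,1,3$ charge. The first members are the known $Y_1=S^3$, then $Y_2=\mathbb{RP}^3$, and then a nilmanifold $Y_3$.

\paragraph{Space curves and surfaces, $D\geq9$.} A line bundle of degree $d\geq2g+1$ embeds a curve of genus $g$ in projective space, and generic projection brings it into $\CP^3$. So $\cB_3$ can be any circle bundle of Euler number $-d\leq-(2g+1)$ over a surface of genus $g$. This includes all the lens spaces $L(d,1)$.

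There are also infinitely many simply connected horizons. The link $Z_d\subset S^7$ of a smooth surface $X\subset\CP^3$ of degree $d$ is simply connected \cite{Milnor}, and it is spin because its normal bundle is trivial. By the Gysin sequence, $H_2(Z_d)$ is free of rank $b_2(X)-1$. Smale's classification of simply connected spin five-manifolds \cite{Smale} then gives the connected sum
\begin{equation}\label{smale}
Z_d\cong\#_{b_d}(S^2\times S^3)\ ,\qquad b_d=(d-1)(d^2-3d+3)\ .
\end{equation}

\paragraph{Prescribed fundamental group, $D\geq13$.} Let $\pi$ be the fundamental group of a smooth complex projective variety. By a theorem of Serre, every finite group is of this kind \cite{Serre,Amoros}. We use the following argument, known from Sasakian geometry \cite{KP}.

Taking hyperplane sections, or a product with a projective space, we may assume that $\pi=\pi_1(X_0)$ for a smooth surface $X_0\subset\CP^j$. The closure of the graph of the projection from a point of $X_0$ is the blow-up $X\subset\CP^j\times\CP^{j-1}$, and $\pi_1(X)=\pi$. The Segre embedding maps the exceptional curve to a line. A generic linear projection then embeds $X$ in $\CP^5$, and the line remains a line.

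Let $Y\subset S^{11}$ be the link of $X$. The kernel of the surjection $\pi_1(Y)\to\pi_1(X)$ is generated by a Hopf circle. The preimage of the line is an $S^3\subset Y$, in which that circle contracts. So $\pi_1(Y)=\pi$. Since $S^{11}\subseteq S^{D-2}$ for $D\geq13$, \emph{the group $\pi$ is the fundamental group of a horizon in every $D\geq13$}.

\subsection{Optimality of the bound $D\geq7$}\label{sec:sharp}

We now show that \emph{for $\kappa\geq0$ and $D\leq6$, stationary solutions of \eqref{bf} with the fluid \eqref{eos} and compact connected $\cB_p$ have finitely many horizon topologies}. No ansatz is made for the embedding. We allow $\cB_p$ to be non-orientable or to have a boundary. At a boundary $r_0$ vanishes, and the velocity and the currents are tangent to it \cite{Essentials,AN}.

The horizon is determined by $\cB_p$ and its normal bundle. Since $n\geq1$ we have $p\leq2$, and a given compact curve or surface carries finitely many vector bundles of each rank $n+2\geq3$. There are only two compact connected curves. It therefore suffices to show that $\cB_2$ has non-negative Euler characteristic, which leaves seven surfaces.

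If the brane carries string charge, the strings define a nowhere vanishing vector field tangent to the boundary, and the Euler characteristic is zero. If $\chi$ is not identically zero on $\cB_2$, it is a Killing field tangent to the boundary. Its zeros are then isolated and of index $+1$, and the Euler characteristic is non-negative.

The remaining case is a static isotropic fluid, and it cannot occur. For $q=p$, charge conservation forbids a boundary. For $q=0$, including the neutral case, $r_0\propto\sqrt f\,(1-\Phi_H^2/Nf)^{N/2}$ is non-decreasing in $r$ and vanishes on the boundary. In both cases $r$ attains its maximum $R$ at an interior point. There the unit radial vector $e_r$ is normal to $\cB_p$, and $K(v,v)\cdot e_r\leq-\sqrt f/R$ for every unit tangent vector $v$. Hence
\begin{equation}
T^{ab}K_{ab}\cdot e_r\ \geq\ E\,\frac{\kappa R}{\sqrt f}+p\,\tau\frac{\sqrt f}{R}\ >\ 0\ ,
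\end{equation}
which contradicts \eqref{bf}.

\subsection{Rotating solutions with arbitrary $q$-charge}\label{sec:allq}

In \cite{AN}, condition \eqref{omega} was derived for $q=0,1,p$ and conjectured for all $q$, with evidence from static solutions in dS. To treat any $1\leq q\leq p$ we must specify the leaves. Let $Y$ be Hopf-invariant and minimal. Suppose that there is a Riemannian submersion $\varpi:Y\to Z$ onto an oriented manifold, whose $q$-dimensional fibres are themselves Hopf-invariant and minimal in the sphere. We wrap the $q$-branes on these fibres, with constant $r_0$ and $\alpha$.

The form $\star\mathcal{J}_{q+1}$ is a constant multiple of $\varpi^*\mathrm{vol}_Z$, so it is closed. The only new term in $D_aT^{ab}$ is the divergence of the projector onto the fibres. Its horizontal part is the mean curvature of the fibres in $Y$, which vanishes because they are minimal in the sphere. Its vertical part is minus the vertical part of $\sum_jD_{w_j}w_j$, for a horizontal orthonormal frame $w_j$, and this vanishes for any Riemannian submersion. Minimal fibres all have the same volume, so $\Phi_H$ is constant.

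In the extrinsic equation \eqref{master}, the only new term is proportional to the trace of $A$ along a fibre. This is the component normal to $Y$ of the mean curvature of the fibre in the sphere, so it also vanishes. What remains is \eqref{balance} with \eqref{EPi}. Hence \eqref{omega} and \eqref{thermo} hold for this $q$.

It remains to exhibit such fibrations. Given any Hopf-invariant minimal $Y'\subset S^{2k+1}$, set
\begin{equation}\label{Yq}
Y=\Big\{\tfrac{1}{\sqrt q}\big(e^{i\theta_1}z,\dots,e^{i\theta_q}z\big):\ z\in Y'\ ,\ \theta_j\in\mathbb{R}\Big\}\subset S^{2q(k+1)-1}\ ,
\end{equation}
which is an embedded $T^{q-1}\times Y'$. Let $\varpi$ send such a point to the class of $z$ in $Z=Y'/U(1)$. Each fibre is the Clifford torus of the unit sphere in $(\mathbb{C}z)^q$, so it is Hopf-invariant and minimal. The horizontal vectors are $q^{-1/2}(e^{i\theta_1}v,\dots,e^{i\theta_q}v)$ with $v\in T_zY'$ orthogonal to $iz$. They have norm $|v|$, so $\varpi$ is a Riemannian submersion.

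To see that $Y$ is minimal, fix the $\theta_j$. This gives the image of $Y'$ under a complex linear isometry, which is minimal in the sphere. Its tangent space is spanned by $\xi$ and the horizontal vectors. By \eqref{Axi} the horizontal trace of $A$ therefore vanishes, and the vertical trace vanishes because the fibres are minimal.

Taking $Y'=T^{p-q+1}$, \emph{the conjectured condition \eqref{omega} is realised for every $1\leq q\leq p$}, in any $D\geq\max\{2q(p-q+1)+1,\,p+4\}$. Taking $Y'=Y_d$ gives infinitely many topologies for each $q$, in any $D\geq6q+1$.

\paragraph{Round odd-spheres.} On $S^{4j+3}$ the quaternionic Hopf fibration satisfies our hypotheses and gives solutions with $q=3$. In contrast, no even $q$ with $0<q<p$ is possible on $S^p=S^{2k+1}$. Indeed, $\xi$ is tangent to the leaves, so its flow preserves both the foliation and the metric. The tangent bundle of $\CP^k$ then splits into two subbundles of odd ranks $q-1$ and $p-q$. Both are orientable, since $\CP^k$ is simply connected, so their rational Euler classes vanish. This contradicts the fact that $\CP^k$ has Euler characteristic $k+1$. Leaving the round sphere is thus necessary in order to realise the conjecture for all $q$.

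\section{Type IIB supergravity and M-theory}\label{sec:sugra}

In this section the background is AdS$_l\times S^m$ with $(l,m)=(5,5),(4,7),(7,4)$. The sphere has radius $L$, and AdS$_l$ has the metric \eqref{ads} with $\kappa=1/\tilde L^2$. The dilaton is constant, and the flux and its dual are built from the volume forms of the two factors.

The flux can modify \eqref{bf} in two ways \cite{Forced}. It exerts a Lorentz force through its contraction with a current, and its pullback to the worldvolume can source lower-dimensional currents. In all the configurations below, the top current has its time leg in AdS$_l$ and at least one leg in $S^m$, so its contraction with either volume form vanishes. A dissolved F1 current couples to $H_3$, which is zero. The worldvolume fills neither factor, so both volume forms pull back to zero. Hence section \ref{sec:general} applies without change.

\paragraph{Embedding in $S^m$.} The locus $r=0$ is totally geodesic, with metric $-dt^2+L^2d\Omega_m^2$. The base $\mathcal M$ is a point and \eqref{balance} is empty. So every minimal submanifold of $S^m$ gives a static solution, and every Hopf-invariant one gives a solution for all $|\Omega|L=\tanh|\eta|<1$.

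In AdS$_5\times S^5$ we can wrap D3 branes on $Y_d\subset S^5$, or F1-D3 bound states with the strings along the Hopf circles. The horizon is $Y_d\times\Sp^5$. For D3 branes $n=4$ and $V_3=2\pi^2dL^3$, and the fluid carries
\begin{equation}\label{d3}
\begin{aligned}
M&=V_3\,\cG\,(1+4\cosh^2\eta+4\sinh^2\alpha)\ ,& J&=4V_3L\,\cG\sinh\eta\cosh\eta\ ,\\
S&=V_3\,s\cosh\eta\ ,& T&=(\pi r_0\cosh\alpha\cosh\eta)^{-1}\ .
\end{aligned}
\end{equation}
The Wess-Zumino coupling adds to $J$ at most a constant fixed by the brane charge and the embedding. The surfaces $Y_d$ are those of the giant gravitons of \cite{Mikhailov} for a homogeneous polynomial, and \eqref{d3} places them at finite temperature. The case $d=1$ is the maximal thermal giant graviton of \cite{TGG,NullWave}. For $d\geq2$ we obtain candidate duals of new thermal states of $\mathcal{N}=4$ Super-Yang-Mills theory.

In AdS$_4\times S^7$, M5 branes on $Z_d\subset S^7$ give the horizons $\#_{b_d}(\Sp^2\times\Sp^3)\times\Sp^4$. Moreover, $S^3$ contains an embedded minimal surface $\Sigma_g$ of every genus \cite{Lawson}. Placing it in a great $S^3\subset S^m$ gives static M2 solutions with horizon $\Sigma_g\times\Sp^7$ in both M-theory backgrounds.

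\paragraph{Embedding in both factors.} Now let $\cB_p=Y\times Y'$. Here $Y\subseteq S^{l-2}$ is Hopf-invariant and minimal, of dimension $p_1$, and sits at $r=R$. The factor $Y'\subset S^m$ is minimal, and is Hopf-invariant if $u_2\neq0$. The only component of \eqref{balance} is the radial one. For D- and M-branes it reads $(1+x)(\nu u_1^2-p_1)=x(\nu u_0^2+1)$ with $x=R^2/\tilde L^2$, that is
\begin{equation}\label{both}
\nu u_1^2=p_1+x\big(p_1+1+\nu(1+u_2^2)\big)\ .
\end{equation}
There is a solution for all $R$, $u_2$ and $\alpha$. This gives rotating D5 branes on $S^3\times\Sigma_g$ and on $T^2\times Y_d$ in AdS$_5\times S^5$, and rotating M5 branes on $Y_d\times\Sigma_g$ in AdS$_7\times S^4$. All the normal bundles are trivial. Hence \emph{each of the three backgrounds has rotating non-extremal solutions with infinitely many horizon topologies}.

\section{Beyond ideal order}\label{sec:higher}

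At ideal order the coefficients of the polynomial $P$ are moduli. Corrections may generate a potential for them, and one could worry that no smooth equilibrium is left. In this section we exclude this for the links of the Fermat hypersurfaces
\begin{equation}
X=\Big\{P=\sum_{j=0}^kz_j^d=0\Big\}\subset\CP^k\ ,\qquad k\geq2\ ,\quad p=2k-1\ ,
\end{equation}
which realise all the topologies \eqref{H1} and \eqref{smale}. We consider the isotropic solutions of section \ref{sec:single}, and the D3 and M5 solutions in $S^5$ and $S^7$.

We fix $T$ and $\Omega$, together with $\Phi_H$ for $q=0$ or $Q_p$ for $q=p$. For $q=p$ we exclude the value $\sinh^2\alpha=1/(nN-2)$, at which the temperature is maximal and this ensemble degenerates. Then $\tau$ is a smooth function of $|\kk|$, and the Gibbs-Duhem relation gives $d\ln\tau/d\ln|\kk|=\nu$. It follows that $T^{ab}K_{ab}=\tau\,(\nabla^\perp\ln(R_0\tau)-H_{\cB})$, where $H_{\cB}$ is the mean curvature vector of $\cB_p$. The ideal equation is thus the Euler-Lagrange equation $\mathcal{E}_0=0$ of the familiar free energy \cite{Essentials,Sugra}
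\begin{equation}\label{F0}
F_0=\int_{\cB_p}dV_p\,R_0\,\tau(|\kk|)\ .
\end{equation}

We take the corrected equation for the embedding to be a formal series
\begin{equation}\label{series}
\mathcal{E}_0[\cB_p]+\epsilon\,\mathcal{E}_1[\cB_p]+\epsilon^2\mathcal{E}_2[\cB_p]+\dots=0\ .
\end{equation}
We assume only that each $\mathcal{E}_j$ is a smooth normal vector field, which depends smoothly on the embedding and is covariant under the symmetries of the background that preserve $\kk$. This is the structure given by a derivative expansion of the free energy \cite{Bend}, whatever the values of the transport coefficients.

Let $\Gamma\subset U(k+1)$ be the finite group generated by permutations of the $z_j$ and by multiplication of each $z_j$ by $d$-th roots of unity. Let $\mathsf{G}$ be the compact group generated by $\Gamma$, the Hopf $U(1)$, and the orthogonal transformations of the remaining spatial directions. The latter form $O(D-2k-3)$ in (A)dS$_D$, while in supergravity we take $SO(l-1)$. The group $\mathsf{G}$ preserves the background, $\kk$ and the oriented ideal solution.

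We write the corrected embedding as a $\mathsf{G}$-invariant normal graph $\sum_{j\geq1}\epsilon^j\psi_j$. At order $j$, equation \eqref{series} reads $\mathcal{L}\psi_j=S_j$, where $S_j$ is smooth, invariant and determined by lower orders. Here $\mathcal{L}$ is the Jacobi operator of the weighted volume \eqref{F0}, so it is elliptic, self-adjoint and commutes with $\mathsf{G}$. By the Fredholm alternative, there is a unique invariant solution at every order provided that $\mathcal{L}$ has no invariant zero mode. We now check this.

In (A)dS$_D$, an invariant deformation consists of a radial displacement by a proper distance $\varphi$ and a normal vector field $V$ of $X$ in $\CP^k$. Both are defined on $X$ and are $\Gamma$-invariant. Reducing along the Hopf circles, as in \cite{HL}, we get
\begin{equation}
F_0=2\pi\int_XW(r)\sqrt{\det\big(g_V+r^{-2}d\varphi\otimes d\varphi\big)}\ ,\qquad W(r)=r^p\sqrt f\ \tau\big(\sqrt{f-\Omega^2r^2}\big)\ ,
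\end{equation}
where $g_V$ is the metric induced from $\CP^k$ on the deformed $X$. Equilibrium means $W'(R)=0$, so the two deformations decouple at second order:
\begin{equation}\label{hess}
\frac{\delta^2F_0}{2\pi W(R)}=\delta^2\mathrm{vol}_X(V)+\frac1{R^2}\int_X\big(|d\varphi|^2-\mu\varphi^2\big)\ ,\qquad\mu=-f\,(r\partial_r)^2\ln W\big|_{r=R}\ .
\end{equation}
In supergravity, $SO(l-1)$ invariance keeps the brane at $r=0$, where the weight is constant and the Lorentz force vanishes. Only the first term is then present.

By a theorem of Simons \cite{Simons}, the second variation of the volume of a closed complex submanifold of a K\"ahler manifold is non-negative, and its zero modes are exactly the holomorphic sections of the normal bundle. Here $dP$ identifies the normal bundle with $\mathcal{O}(d)|_X$, and it does so $\Gamma$-equivariantly because $P$ is invariant. Since $H^1(\CP^k,\mathcal{O})=0$, the zero modes form the space
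\begin{equation}
\{\text{homogeneous polynomials of degree }d\}\,/\,\mathbb{C}P\ .
\end{equation}
Averaging over $\Gamma$, an invariant class has an invariant representative. Invariance under the roots of unity leaves only the monomials $z_j^d$, and invariance under permutations leaves only $P$. So there is no invariant zero mode $V$.

The mode $\varphi$ has an invariant zero mode only if $\mu$ is a $\Gamma$-invariant eigenvalue of the Laplacian on $X$. These eigenvalues are discrete and independent of $R$. Appendix \ref{app:radial} shows that, for $\kappa\neq0$ and fixed $\alpha$, $\mu$ is a non-constant rational function of $R^2$.

We conclude that \emph{the Fermat solutions of every degree extend uniquely to $\mathsf{G}$-invariant formal solutions of \eqref{series}. In AdS$_5\times S^5$ and AdS$_4\times S^7$ there is no further condition. In (A)dS$_D$ this holds, for each $d$ and $\alpha$, outside a discrete set of radii.} In flat space it holds whenever the value of $\mu$ given by \eqref{mu} is not an invariant eigenvalue, a condition that we have not decided in general.

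\section{Discussion and outlook}\label{sec:disc}

We have shown that the equilibrium of odd-sphere blackfolds extends to all Hopf-invariant minimal submanifolds. The finite list of horizon topologies in \cite{AN} thereby becomes infinite in every $D\geq7$ and in each AdS$_l\times S^m$ background. Table \ref{tab} lists the main families.

\begin{table}[h!]
\centering
\begin{tabular}{lllll}\toprule
\textit{Background}&\textit{Charge}&$\cB_p$&\textit{Transverse sphere}&\textit{Solution}\\\midrule
(A)dS$_D$, $D\geq7$&$q=0,1,3$&$Y_d$&$\Sp^{D-5}$&\eqref{omega}\\
(A)dS$_D$, $D\geq9$&$q=0,1,3$&$L(d,1)$&$\Sp^{D-5}$&\eqref{omega}\\
(A)dS$_D$, $D\geq9$&$q=0,1,5$&$\#_{b_d}(S^2\times S^3)$&$\Sp^{D-7}$&\eqref{omega}\\
(A)dS$_D$, $D\geq13$&$q=0,1,5$&any finite $\pi_1$&$\Sp^{D-7}$&\eqref{omega}\\
(A)dS$_D$, $D\geq6q+1$&any $q\geq1$&$T^{q-1}\times Y_d$&$\Sp^{D-q-4}$&\eqref{omega}, \eqref{Yq}\\\midrule
AdS$_5\times S^5$&D3, F1-D3&$Y_d$&$\Sp^5$&$|\Omega|L<1$\\
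&D5&$S^3\times\Sigma_g$, $T^2\times Y_d$&$\Sp^3$&\eqref{both}\\
AdS$_4\times S^7$&M5&$\#_{b_d}(S^2\times S^3)$&$\Sp^4$&$|\Omega|L<1$\\
&M2&$\Sigma_g$&$\Sp^7$&static\\
AdS$_7\times S^4$&M5&$Y_d\times\Sigma_g$&$\Sp^4$&\eqref{both}\\
&M2&$\Sigma_g$&$\Sp^7$&static\\\bottomrule
\end{tabular}
\caption{\textit{The main families, for arbitrary $d\geq1$ and $g\geq0$. The horizon is the transverse sphere fibred over $\cB_p$. The (A)dS$_D$ solutions also exist in flat space and without charge.}}
\label{tab}
\end{table}

The Fermat solutions have very little symmetry. A rotation that commutes with $\xi$ is generated by an anti-Hermitian matrix $B$, and it preserves the link only if $\sum_{j,l}B_{jl}z_j^{d-1}z_l\propto P$. For $d\geq3$ this forces $B$ to be a multiple of the identity. In $D=7$ these horizons therefore have only the single axial symmetry required by the rigidity theorem \cite{HIW}, like the helical rings of \cite{NewHorizons}.

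\paragraph{Regime of applicability.} Let $r_c\sim r_0(\cosh\alpha)^{2/n}$ be the transverse size of the brane. It must be much smaller than the background radii and than the radius of the largest embedded tubular neighbourhood of $\cB_p$. The latter controls both the curvature of $\cB_p$ and the distance between its sheets, and it is positive because $\cB_p$ is closed and embedded. The equilibrium conditions do not involve $r_0$ at fixed $\alpha$, so for each topology the requirement is met by taking $r_0$ small. There are no boundaries at which the expansion could fail. For neutral branes without boundary, every solution of \eqref{bf} is known to give a first-order corrected metric that is regular on the horizon \cite{CE}.

The required thinness is not uniform in $d$. For $N_3$ near-extremal D3 branes in a background with $N_c$ units of flux, $r_c/L\sim(N_3/N_c)^{1/4}$. Any given degree is therefore under control for $1\ll N_3\ll N_c$ with $N_3/N_c$ small enough, and the number of accessible topologies grows without bound as $N_c\to\infty$.

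\paragraph{Future directions.} We have not studied dynamical stability, and far from extremality we expect Gregory-Laflamme instabilities, as for other thin blackfolds. It would be useful to compute the potential on the moduli space of $P$ and to find which critical points exist besides the Fermat one. With unequal angular velocities inside one sphere, \eqref{Axi} fails, and it is open whether links of weighted homogeneous singularities, which include exotic spheres, can then be balanced. Finally, one may ask whether every finitely presented group is the fundamental group of a stationary horizon.

\appendix
\section{The radial mode}\label{app:radial}

In this appendix we compute the coefficient $\mu$ in \eqref{hess}. With $|\kk|^2=1+(\kappa-\Omega^2)r^2$, define
\begin{equation}
a=r\partial_r\ln\sqrt f=1-\frac1f\ ,\qquad c=-r\partial_r\ln|\kk|=\frac1{|\kk|^2}-1\ ,\qquad\dot\nu=\frac{d\nu}{d\ln|\kk|}\ .
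\end{equation}
Then $r\partial_ra=2a(1-a)$, $r\partial_rc=2c(1+c)$ and $r\partial_r\nu=-\dot\nu c$, so that
\begin{equation}
r\partial_r\ln W=p+a-\nu c\ ,\qquad(r\partial_r)^2\ln W=2a(1-a)-2\nu c(1+c)+\dot\nu c^2\ .
\end{equation}
The first expression vanishes when $\nu c=p+a$, which reproduces \eqref{omega}. Substituting this into the second gives
\begin{equation}\label{mu}
\mu=\frac{2p+2a^2+\beta(p+a)^2}{1-a}\ ,\qquad\beta=\frac2\nu-\frac{\dot\nu}{\nu^2}\ ,\qquad a=\frac{x}{1+x}\ .
\end{equation}

For neutral branes $\dot\nu=0$. Otherwise, \eqref{eos} and $T=|\kk|\mathcal{T}$ give
\begin{equation}
\frac{d\ln|\kk|}{d\alpha}=\begin{cases}-1/(\sinh\alpha\cosh\alpha)\ ,&q=0\ ,\ \Phi_H\text{ fixed}\ ,\\ N\tanh\alpha-(\tanh\alpha+\coth\alpha)/n\ ,&q=p\ ,\ Q_p\text{ fixed}\ .\end{cases}
\end{equation}
This vanishes only at the value of $\alpha$ excluded in section \ref{sec:higher}. Hence $\beta$ is finite and depends on $\alpha$ alone.

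If $\mu$ were independent of $a$, the numerator in \eqref{mu} would be a multiple of $1-a$. Its quadratic term would then require $\beta=-2$, while its value at $a=1$ would require $\beta=-2/(p+1)$. These are incompatible for $p\geq1$. So for $\kappa\neq0$, $\mu$ is a non-constant rational function of $R^2$, regular wherever $f>0$, and it meets a discrete spectrum only on a discrete set of radii.

\end{document}
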